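\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Asymptotic formulae for the small sieve of Erd\H{o}s and Ruzsa}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H(x,z)$ be the least number of integers up to $x$ that survive sieving by a set of integers greater than $1$ whose reciprocal sum is at most $z$. For $z\geq1$, only the order of magnitude of $H(x,z)$ was known. This study proves that $H(x,1)\sim cx/\log x$ with $0.211<c<0.826$, which answers a question of Weingartner in the negative. It also proves that $H(x,z)\sim c_{*}e^{z-1}x^{e^{1-z}}/\log x$ for every fixed $z>1$, where $c_{*}>0$ does not depend on $z$.

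A decoupled sieve is treated in three steps: (I) split the integers into independent multiplicative lattices, (II) find the density of the lattices of each size, and (III) optimize on each lattice. An arbitrary sieve is then decoupled one scale at a time, with a total error that tends to zero as the lattices grow.
\end{abstract}

\maketitle

\section{Introduction}

Sieving by an arbitrary set of bounded reciprocal sum is known as the small sieve; see \cite{ER,Ru,Sa,Te,We}. Erd\H{o}s and Ruzsa \cite{ER} showed that a positive proportion of the integers up to $x$ survives if the set consists of primes. Composite numbers sieve far more efficiently. For a set $S$ of integers in $[1,x]$, let
\[
\nu(n)=\#\{s\in S: s\mid n\},\qquad U(S)=\{n\leq x:\nu(n)=0\},\qquad u(S)=|U(S)|.
\]
An integer $n$ is \emph{covered} if $\nu(n)\geq1$. The problem is to estimate
\begin{equation}\label{H}
H(x,z)=\min\Big\{u(S):\ 1\notin S,\ \sum_{s\in S}\frac1s\leq z\Big\},\qquad H(x)=H(x,1).
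\end{equation}

Ruzsa \cite{Ru} proved that $\log H(x,z)/\log x\to e^{1-z}$ for $z\geq 1$, and that $H(x)\geq x/(10\log x)$ for large $x$. His upper bounds use a construction of Schinzel and Szekeres \cite{SS}. With the same construction, Tenenbaum \cite{Te} obtained $H(x)\ll x(\log\log x)^{2}/\log x$, and Saias \cite{Sa} obtained $H(x)\ll x/\log x$.

The immediate motivation for this study is the work of Weingartner \cite{We}, who proved
\begin{equation}\label{known}
H(x)\leq\big(ae^{-\delta}+o(1)\big)\frac{x}{\log x}
\qquad\text{and}\qquad
H(x,z)\asymp_{z}\frac{x^{e^{1-z}}}{\log x}\quad(z\geq1).
\end{equation}
Here $ae^{-\delta}\approx0.878$, with $a$ and $\delta$ as in (\ref{W1}) below. He asked whether the first bound is an asymptotic equality \cite[Question 2]{We}. These works do not show that $H(x,z)$ has an asymptotic formula for any $z\geq1$. Such a formula is obtained here for every $z\geq 1$.

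The method is best seen on the simplest part of the problem. Denote by
\begin{equation}\label{v}
v(S)=\sum_{s\in S}\Big\{\frac xs\Big\}+\sum_{n\leq x}\max(\nu(n)-1,0)
\end{equation}
the \emph{waste} of $S$, where $\{\cdot\}$ is the fractional part. Counting the pairs $s\mid n$, as in \cite{SS,Ru}, gives
\begin{equation}\label{id}
x\sum_{s\in S}\frac1s=\lfloor x\rfloor-u(S)+v(S).
\end{equation}
Thus the constraint in $H(x)$ is essentially $v(S)\leq u(S)$, and both sides are sums of nonnegative local terms.

Fix an integer $P\geq2$, and define the lattice
\[
L_{P}(y)=\{m\leq y:\ \text{every prime factor of $m$ is at most }P\}.
\]
An \emph{admissible pattern} on $L_{P}(y)$ is a subset $T$ whose elements all exceed $y/P$. Let $u(T)$ be the number of points of $L_{P}(y)$ with no divisor in $T$. Define $v(T)$ as in (\ref{v}), with $y$ in place of $x$ and with the second sum taken over $L_{P}(y)$.

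If $q>x/P$ is prime, its multiples up to $x$ form a copy $qL_{P}(y)$ of the lattice, where $y=x/q$. Table 1.1 lists the patterns on the two smallest lattices.
\[
\begin{array}{|c|cc|cccc|}
\hline
&\multicolumn{2}{c|}{1\leq y<2}&\multicolumn{4}{c|}{2\leq y<3\leq P}\\ \hline
T&\emptyset&\{1\}&\emptyset&\{2\}&\{1\}&\{1,2\}\\
u(T)&1&0&2&1&0&0\\
v(T)&0&y-1&0&y/2-1&y-2&3y/2-2\\ \hline
\end{array}
\]
\[
\text{Table 1.1.}
\]
By the prime number theorem, these copies have density $dy/y^{2}$ in units of $x/\log x$. On each copy, the best balance between $u$ and $v$ is given by
\begin{equation}\label{G}
G_{P}(y,\lambda)=\min_{T\text{ admissible}}\big((1-\lambda)u(T)+\lambda v(T)\big),\qquad0\leq\lambda\leq1.
\end{equation}
Together they contribute $\int_{1}^{P}G_{P}(y,\lambda)y^{-2}dy$.

This computation has three parts.
\begin{enumerate}
\item[(I)] Find mutually independent copies of the lattices $L_{P}(y)$.
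\item[(II)] Find the density $\alpha_{P}$ of the copies of each size $y$.
\item[(III)] Solve the finite problem (\ref{G}) on each lattice.
\end{enumerate}
This is the scheme by which Ban, Hu and Lin \cite{BHL} computed the entropy of multiplicative integer systems. They handled a coupled system by cutting it into independent lattices and showing that the error vanishes as the lattices grow. The same plan gives the following results, which are proved in Theorem \ref{thm:3}, Example \ref{ex} and Theorem \ref{thm:4}.

\begin{theorem}\label{main1}
For every real $\mu$ there is a constant $c(\mu)$ such that
\[
H\Big(x,1+\frac{\mu}{\log x}\Big)=\big(c(\mu)+o(1)\big)\frac{x}{\log x}.
\]
With the measure $\alpha_{P}$ of Lemma \ref{density},
\begin{equation}\label{formula}
c(\mu)=\lim_{P\to\infty}\ \max_{0\leq\lambda\leq1}\Big(\int G_{P}(y,\lambda)\,d\alpha_{P}(y)-\lambda\mu\Big).
\end{equation}
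In particular, $H(x)\sim cx/\log x$, where $c=c(0)$ satisfies $0.211<c<0.826$.
\end{theorem}

\begin{theorem}\label{main2}
There is an absolute constant $c_{*}>0$ such that, for every fixed $z>1$,
\[
H(x,z)\sim c_{*}\,e^{z-1}\,\frac{x^{e^{1-z}}}{\log x}.
\]
\end{theorem}

In extremal number theory, splitting the integers into such lattices goes back at least to Graham, Spencer and Witsenhausen \cite{GSW}. McNew \cite{Mc} developed a general form of it for statistics of the divisor graph that have order $x$. Two further difficulties occur here. First, the main term comes from a set of density zero. Second, a single element $s$ affects about $x/s$ integers, so the elements that couple different lattices cannot simply be deleted. Each is replaced instead by a scaled Schinzel--Szekeres set. Lemmas \ref{mass} and \ref{far}, which bound the cost of this replacement, are the main new estimates.

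Section 2 treats decoupled sieves. Section 3 treats coupled sieves and proves Theorem \ref{main1}. Section 4 treats reciprocal sums greater than one and proves Theorem \ref{main2}.

\section{Decoupled sieves}

This section carries out steps (I), (II) and (III). Throughout, $P$ is a sufficiently large integer, $x$ is sufficiently large in terms of $P$, and
\[
\Lambda=\frac{x}{\log x},\qquad \eps_{P}=\frac{\log\log P}{\sqrt{\log P}}.
\]
Implied constants do not depend on $P$ unless this is indicated. The letters $p,p',q$ denote primes. The least prime factor of $n$ is $P^{-}(n)$, with $P^{-}(1)=\infty$. The \emph{level} of $n$ is $x/n$.

Write $n=p_{1}\cdots p_{k}$ with $p_{1}\geq\cdots\geq p_{k}$. The products $p_{1}\cdots p_{j}$, $0\leq j\leq k$, are the \emph{heads} of $n$. The Schinzel--Szekeres function is
\[
F(n)=\max_{1\leq j\leq k}p_{1}\cdots p_{j-1}p_{j}^{2},\qquad F(1)=1.
\]
For $t\geq2$, let $\cA(t)=\{n:F(n)\leq t\}$. Let $\cB(t)$ be the set of $b\leq t$ outside $\cA(t)$ whose proper divisors all lie in $\cA(t)$. The following facts are classical; see \cite{SS,Te}.

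\begin{lemma}\label{SS}
\textup{(i)} The set $\cA(t)$ is closed under taking divisors, and $nP^{-}(n)\leq t$ whenever $1<n\in\cA(t)$.

\textup{(ii)} If $n\notin\cA(t)$, its shortest head outside $\cA(t)$ either lies in $\cB(t)$ or is a prime greater than $t$.

\textup{(iii)} Every $b\in\cB(t)$ satisfies $bP^{-}(b)>t$, and so $b>\sqrt t$. Every $n\leq t$ outside $\cA(t)$ has exactly one divisor in $\cB(t)$.
\end{lemma}

\begin{proof}
The function $F$ does not increase when a prime factor is deleted or lowered. This gives (i). If the head in (ii) is $b=p_{1}\cdots p_{j}$ with $j\geq2$, then $b\leq F(b/p_{j})\leq t$ and $F(b/p_{i})\leq F(b/p_{j})$ for all $i$, so $b\in\cB(t)$. For $b\in\cB(t)$, the maximum defining $F(b)$ is attained at the last index, so $bP^{-}(b)>t$. Hence $bk\leq t$ forces $k<P^{-}(b)$, and $b$ is the shortest head of $bk$ outside $\cA(t)$.
\end{proof}

Besides standard estimates for primes, smooth numbers and sifted numbers \cite{TeB}, three results of Weingartner are used. By \cite[Theorems 1, 2 and 4]{We},
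\begin{equation}\label{W1}
|\cA(t)|=\frac{(a+o(1))t}{\log t},\qquad\sum_{b\in\cB(t)}\frac1b=1-\frac{\delta+o(1)}{\log t},
\end{equation}
where $a=1.5379\ldots$ and $0.8779<ae^{-\delta}<0.8782$. Next, let
\begin{align*}
D(t,y,r)&=\#\{n\leq t: F(n)\leq ny,\ P^{-}(n)>r\},\\
A(t,y,r)&=\#\{n\leq t: F(n)\leq ty,\ P^{-}(n)>r\}.
\end{align*}
By \cite[Theorems 8 and 10]{We}, for fixed $y\geq r\geq3/2$ there are constants $c_{y,r}$ and $a_{y,r}$ with
\begin{equation}\label{W2}
D(t,y,r)=\frac{(c_{y,r}+o(1))t}{\log t},\qquad A(t,y,r)=\frac{(a_{y,r}+o(1))t}{\log t}.
\end{equation}
Finally, \cite[Lemma 6]{We}, which comes from \cite{Sa}, states that
\begin{equation}\label{W3}
D(t,y,r)-1\ll\frac{t\log y}{\log(ty)\log r}\qquad(t\geq1,\ y\geq r\geq3/2).
\end{equation}

From (\ref{W1}), (\ref{id}) and Lemma \ref{SS}(iii),
\begin{equation}\label{cost}
|\cA(t)|+\sum_{b\in\cB(t)}\{t/b\}\ll t/\log t.
\end{equation}
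For $K,w\geq1$, let $\sum^{*}$ run over the integers $h>1$ with $F(h)\leq Kx$ and level in $[w,2w)$. Then (\ref{W3}), with $t=x/w$ and $y=2Kw$, gives
\begin{align}
{\sum}^{*}\ \frac xh&\ll\Lambda\log(2Kw),\label{c1}\\
\sideset{}{^*}\sum_{P^{-}(h)>w^{1/5}}\frac xh&\ll\Lambda\,\frac{\log(Kw)}{\log w}\qquad(w\geq8).\label{c2}
\end{align}

For $R\geq P$, let $n_{R}$ be the largest divisor of $n$ with $P^{-}(n_{R})>R$. Denote by
\[
\cR_{R}=\{n\leq x:n_{R}\in\cA(x)\}
\]
the set of $n\leq x$ with no divisor $b\in\cB(x)$ such that $P^{-}(b)>R$. This set is closed under taking divisors, and the definition of $F$ shows that
\begin{equation}\label{FR}
F(n)\leq Rx\qquad(n\in\cR_{R}).
\end{equation}
The primes in $(x/P,x]$ are called \emph{top primes}. They belong to $\cB(x)$. Let
\[
\cB_{R}=\{b\in\cB(x):P^{-}(b)>R,\ b\text{ is not a top prime}\}.
\]

\begin{lemma}\label{few}
$|\cB_{P}|\ll\Lambda/\log P$.
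\end{lemma}

\begin{proof}
There are $O(\Lambda/P)$ primes in $\cB_{P}$. Write a composite element as $hqp$, where $q\geq p$ are its two least prime factors, and put $y=x/h$. By Lemma \ref{SS}, $h\in\cA(x)$ and $P^{2}<q^{2}\leq y<qp^{2}$. Thus $P^{-}(h)>y^{1/3}$, and each $h$ allows $O(y/\log^{2}y)$ pairs $(q,p)$. The term $h=1$ gives $O(\Lambda/\log x)$. By (\ref{c2}), the other terms give $O(\Lambda\sum i^{-2})$, where the sum is over $2^{i}\geq P^{2}/2$.
\end{proof}

\begin{definition}\label{dec}
Let $R\geq P$. A set $S\subseteq[2,x]$ is \emph{$R$-decoupled} if $S=\cB_{R}\cup T$, where every element of $T$ has level less than $R$ and has no divisor in $\cB_{R}$.
\end{definition}

If $s\in T$ divides $n\leq x$, then $n/s<R$, and so $n_{R}=s_{R}$. Consequently,
\begin{equation}\label{once}
\nu(n)=1\quad\text{whenever $n\leq x$ has a divisor in $\cB_{R}$.}
\end{equation}
For step (I), define the index set
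\[
\cI_{P}=\{g\in\cA(x):P^{-}(g)>P\}\cup\{\text{top primes}\}.
\]
Indices of the first kind have level greater than $P$, and top primes have level less than $P$.

\begin{lemma}\label{split}
The $P$-decoupled sets are exactly the sets $S=\cB_{P}\cup\bigcup_{g\in\cI_{P}}gT_{g}$, where $T_{g}$ is any admissible pattern on $L_{P}(x/g)$. For such a set,
\[
u(S)=\sum_{g}u(T_{g}),\qquad v(S)=\sum_{g}v(T_{g})+\sum_{b\in\cB_{P}}\{x/b\}.
\]
\end{lemma}

\begin{proof}
The integers $n\leq x$ with no divisor in $\cB_{P}$ are those with $n_{P}\in\cI_{P}$. They form the disjoint union of the sets $gL_{P}(x/g)$. An element of level less than $P$ has all of its multiples up to $x$ in its own copy. Now apply (\ref{once}).
\end{proof}

The next lemma is step (II).

\begin{lemma}\label{density}
There is a finite measure $\alpha_{P}$ on $[1,\infty)$, without atoms, such that
\[
d\alpha_{P}=y^{-2}dy\ \text{ on }[1,P),\qquad\alpha_{P}([y,\infty))=a_{y,P}/y\ \text{ for }y\geq P.
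\]
If $\phi$ is continuous off the integers and $|\phi(y)|$ is at most a constant times a power of $\log2y$, then
\[
\lim_{x\to\infty}\frac1\Lambda\sum_{g\in\cI_{P}}\phi(x/g)=\int\phi\,d\alpha_{P}.
\]
\end{lemma}

\begin{proof}
The prime number theorem handles the top primes. For $y\geq P$, there are $A(x/y,y,P)$ indices of level at least $y$, and (\ref{W2}) applies. For small $\eta>0$, the number of indices of the first kind with level in $[y-\eta,y+\eta)$ is at most
\[
D\Big(\frac{x}{y-\eta},y+1,P\Big)-D\Big(\frac{x}{y+\eta},y+1,P\Big)=\big(O_{y,P}(\eta)+o(1)\big)\Lambda.
\]
Hence the normalized counting measures converge on bounded intervals to a measure without atoms. By (\ref{c1}), only $O(\Lambda w^{-1}\log2w)$ indices $g>1$ have level in $[w,2w)$. The tail of the sum is therefore uniformly small, and the term $g=1$ is $o(\Lambda)$.
\end{proof}

Step (III) needs the following way of restoring the constraint in (\ref{H}).

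\begin{lemma}\label{trim}
If $S\subseteq(\sqrt x,x]$ and $1+\mu/\log x>0$, then
\[
H(x,1+\mu/\log x)\leq\max\big(u(S),\,v(S)-\mu\Lambda\big)+\sqrt x.
\]
\end{lemma}

\begin{proof}
Delete elements one at a time until the constraint holds. A deletion does not increase $v$, and it increases $u$ by at most $\sqrt x$. As long as the constraint fails, (\ref{id}) gives $u<v-\mu\Lambda$.
\end{proof}

Denote by $c_{P}(\mu)$ the maximum over $\lambda$ in (\ref{formula}).

\begin{proposition}\label{upper}
For every real $\mu$,
\[
\limsup_{x\to\infty}\Lambda^{-1}H(x,1+\mu/\log x)\leq c_{P}(\mu)+O(1/\log P).
\]
\end{proposition}

\begin{proof}
Let $Z_{g}\subset\mathbb{R}^{2}$ be the set of pairs $(u(T),v(T))$ for the admissible patterns on $L_{P}(x/g)$, and let $Z=\sum_{g}Z_{g}$. By the minimax theorem,
\[
\min_{(u,v)\in\operatorname{conv}Z}\max(u,v-\mu\Lambda)=\max_{0\leq\lambda\leq1}\Big(\sum_{g}G_{P}(x/g,\lambda)-\lambda\mu\Lambda\Big).
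\]
For $y$ between consecutive integers, the admissible patterns do not change, and $u(T)$ and $v(T)$ are affine in $y$. Both are $O(|L_{P}(y)|^{2})$, and $|L_{P}(y)|\leq(1+\log_{2}y)^{P}$. Lemma \ref{density} therefore applies to $G_{P}(\cdot,\lambda)$. The normalized sums are uniformly Lipschitz in $\lambda$, so they converge uniformly. Hence the right-hand side is $(c_{P}(\mu)+o(1))\Lambda$.

By the Shapley--Folkman lemma \cite{St}, a point of $\operatorname{conv}Z$ is a sum of points of the sets $\operatorname{conv}Z_{g}$, all but at most two of which lie in $Z_{g}$. It is therefore within $o(\Lambda)$ of $Z$. All elements of a $P$-decoupled set exceed $\sqrt x$, so Lemmas \ref{few}, \ref{split} and \ref{trim} give the result.
\end{proof}

\section{Coupled sieves}

This section shows that any efficient sieve can be decoupled at a small cost. The elements to be removed satisfy $P^{-}(s)\leq x/s$, so they are estimated first. One observation is used repeatedly:
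\begin{equation}\label{sib}
\text{if $r$ is uncovered, $p\neq p'$, and $rp$, $rp'$ are covered, then }\nu(rpp')\geq2.
\end{equation}
Indeed, a common divisor of $rp$ and $rp'$ divides $r$. Call $(s,n)$ an \emph{overlap} if $s\in S$, $s\mid n$, $n\leq x$ and $\nu(n)\geq2$. By (\ref{v}), there are at most $2v(S)$ overlaps.

\begin{lemma}\label{mass}
Let $S\subseteq[2,x]$ and $R\geq P$. Let $T^{*}$ be the set of $s\in S\cap\cR_{R}$ with $P^{-}(s)\leq x/s<R$. Then
\[
\sum_{s\in T^{*}}\frac xs\ll\sqrt{\log R}\,\big(u(S)+v(S)+\Lambda\log\log R\big).
\]
\end{lemma}

\begin{proof}
Put $Q=\sqrt{\log R}$. For $s\in T^{*}$, write $p=P^{-}(s)$ and $t=x/s$. Consider the multiples $n=sk\leq x$ with $p\nmid k$. If $(s,n)$ is not an overlap, then $n$ determines $s$, and $n/p$ is uncovered.

There are at least $t/4$ such values of $k$. For each fixed $p$, at most $u(S)$ of these pairs $(s,n)$ fail to be overlaps. Hence the elements with $p\leq Q$ contribute $O(Qu(S)+v(S))$.

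For $p>Q$, use only the values $k=dj\leq t$ for which
\[
P^{-}(d)>p,\qquad p\leq t/d\leq p^{3},\qquad\text{all prime factors of $j$ are less than }p.
\]
Each $d$ allows $\gg t/d$ values of $j$, by the standard lower bound for smooth numbers. Also $\sum_{d}1/d\gg1$. Indeed, $d=1$ is allowed if $t\leq p^{3}$, and otherwise the standard lower bound for sifted numbers applies on $(t/p^{2},t/p]$. Thus there are $\gg t$ values of $k$.

Suppose that $(s,sdj)$ is not an overlap, and put $r=sd/p$. Since $d<R$, the integer $r$ lies in $\cR_{R}$. It is uncovered, and $p$ belongs to
\[
\Pi(r)=\{p:\ Q<p<R,\ p\leq P^{-}(r),\ p^{2}\leq x/r\leq p^{4},\ rp\text{ is covered}\}.
\]
Let $\sigma(r)=\sum_{p\in\Pi(r)}1/p$, and let $r$ run over the uncovered elements of $\cR_{R}$ with $\Pi(r)\neq\emptyset$. Since $sdj$ is a multiple of $rp$,
\begin{equation}\label{m1}
\sum_{s\in T^{*},\ P^{-}(s)>Q}\frac xs\ll v(S)+\sum_{r}\frac xr\,\sigma(r).
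\end{equation}
Every such $r$ satisfies $Q^{2}<x/r<R^{4}$ and $P^{-}(r)\geq(x/r)^{1/4}$. By (\ref{FR}) and (\ref{c2}), summed over dyadic ranges,
\begin{equation}\label{m2}
\sum_{r}\frac xr\ll\Lambda\log R\,\log\log R.
\end{equation}
The term $r=1$ obeys this bound too, since it occurs only when $x<R^{4}$.

Now take $p>p'$ in $\Pi(r)$. Then $1\leq x/(rpp')\leq p'^{2}$. Hence there are $\gg x/(rpp')$ integers $n=rpp'j\leq x$ in which all prime factors of $j$ are less than $p'$. By (\ref{sib}), each has $\nu(n)\geq2$. Moreover, $n$ determines $(r,p,p')$: the integer $r$ is its longest uncovered head, and $p,p'$ are the next two prime factors. Therefore
\begin{equation}\label{m3}
\sum_{r}\frac xr\sum_{\substack{p,p'\in\Pi(r)\\p>p'}}\frac1{pp'}\ll v(S).
\end{equation}
The inner sum is at least $\frac12\sigma(r)(\sigma(r)-1/Q)$. By (\ref{m3}), the terms of (\ref{m1}) with $\sigma(r)\geq2/Q$ contribute $O(Qv(S))$. By (\ref{m2}), the remaining terms contribute $O(Q\Lambda\log\log R)$.
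\end{proof}

The decoupling procedure can now be described. Let $S=\cB_{R}\cup T$ be $R$-decoupled, with $R'=\sqrt R\geq P$. One \emph{stage} produces a set $S'$ as follows.
\begin{enumerate}
\item[(a)] Enlarge $\cB_{R}$ to $\cB_{R'}$, and discard the elements of $T$ that have a divisor in $\cB_{R'}$.
\item[(b)] \emph{Replace} each remaining $s\in T$ of level $t\geq R'$ by the integers $sb$, $b\in\cB(t)$, omitting those that have a divisor in $\cB_{R'}$.
\end{enumerate}
The level of $sb$ is less than $\sqrt t<R'$, so $S'$ is $R'$-decoupled. Every $S\subseteq[2,x]$ is $R$-decoupled when $R\geq x$. Start from the least $R=P^{2^{j}}\geq x$ and perform $j$ stages. The result is a $P$-decoupled set, denoted by $S_{P}$.

\begin{proposition}\label{clean}
Let $S\subseteq[2,x]$ satisfy $u(S)+v(S)\leq M\Lambda$. Then
\[
u(S_{P})\leq u(S)+O_{M}(\eps_{P}\Lambda),\qquad v(S_{P})\leq v(S)+O_{M}(\eps_{P}\Lambda).
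\]
The levels $t$ of the elements replaced during all the stages satisfy
\begin{equation}\label{replaced}
\sum\frac{t}{\log t}\ll_{M}\eps_{P}\Lambda.
\end{equation}
Moreover,
\begin{equation}\label{new}
P^{-}(n)\leq x/n\qquad\text{for all }n\in U(S_{P})\setminus U(S).
\end{equation}
\end{proposition}

\begin{proof}
Consider one stage, from $S$ to $S'$. Let $s$ be replaced, with level $t\geq R'$. Since $s\leq x/P$, no top prime divides $s$, and so $s\in\cR_{R'}\subseteq\cR_{R}$. Either $P^{-}(s)\leq R'$ or $s\in\cA(x)$. In both cases $P^{-}(s)\leq t$. By Lemma \ref{mass}, the sum $\Delta$ of $t/\log t$ over this stage satisfies
\begin{equation}\label{Delta}
\Delta\ll\frac{u(S)+v(S)+\Lambda\log\log R}{\sqrt{\log R}}.
\end{equation}

If $n\leq x$ has a divisor in $\cB_{R'}$, then $S'$ covers it exactly once, by (\ref{once}). For any other $n\leq x$, the multiplicity $\nu(n)$ does not increase, because each replaced $s$ yields at most one divisor $sb$ of $n$. If $n$ becomes uncovered, then $n=sm$ with $s$ replaced and $m\in\cA(t)$. In that case $P^{-}(n)\leq x/n$: this was shown above for $m=1$, and it follows from Lemma \ref{SS}(i) for $m>1$. This proves (\ref{new}). By (\ref{cost}),
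\[
u(S')\leq u(S)+O(\Delta),\qquad v(S')\leq v(S)+O(\Delta)+|\cB_{R'}\setminus\cB_{R}|.
\]

Over all stages, the last terms add up to $|\cB_{P}|\ll\Lambda/\log P$. The sum of $\log\log R/\sqrt{\log R}$ over $R=P^{2},P^{4},\ldots$ is $O(\eps_{P})$. By (\ref{Delta}), $u+v$ therefore remains $O_{M}(\Lambda)$ throughout, and summing over the stages gives the other assertions.
\end{proof}

Propositions \ref{upper} and \ref{clean} combine as follows.

\begin{theorem}\label{thm:3}
For every real $\mu$, the limit $c(\mu)$ of $\Lambda^{-1}H(x,1+\mu/\log x)$ exists, and
\[
c(\mu)=c_{P}(\mu)+O_{\mu}\Big(\frac{\log\log P}{\sqrt{\log P}}\Big).
\]
\end{theorem}

\begin{proof}
Let $S$ be extremal. Proposition \ref{upper} gives $u(S)\ll_{\mu}\Lambda$, and (\ref{id}) gives $v(S)\leq u(S)+\mu\Lambda+1$. By Proposition \ref{clean} and Lemma \ref{split}, for $0\leq\lambda\leq1$,
\begin{align*}
u(S)&\geq(1-\lambda)u(S)+\lambda v(S)-\lambda\mu\Lambda-1\\
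&\geq\sum_{g\in\cI_{P}}G_{P}(x/g,\lambda)-\lambda\mu\Lambda-O_{\mu}(\eps_{P}\Lambda).
\end{align*}
By Lemma \ref{density}, the lower limit is at least $c_{P}(\mu)-O_{\mu}(\eps_{P})$. The upper limit is at most $c_{P}(\mu)+O(1/\log P)$. Letting $P\to\infty$ shows that they are equal.
\end{proof}

The following example supplies the numerical bounds in Theorem \ref{main1}.

\begin{example}\label{ex}
For $y<P$, a pattern containing $1$ has $v(T)\geq\{y\}$, and any other pattern has $u(T)\geq1$. Taking $\lambda=1/2$ in (\ref{formula}) gives
\[
c\geq\frac12\int_{1}^{\infty}\frac{\{y\}}{y^{2}}\,dy=\frac{1-\gamma}{2}>0.211,
\]
where $\gamma$ is Euler's constant.

For the upper bound, modify the set used in \cite{Ru,We} by leaving some top primes uncovered. For $0<\tau\leq1/2\leq\kappa\leq1$, let
\[
S=\cB(\tau x)\cup\{p:\ \tau x<p\leq x/2\ \text{ or }\ \kappa x<p\leq x\}.
\]
By Lemma \ref{SS}(ii), $U(S)$ consists of $\cA(\tau x)$ and the primes in $(x/2,\kappa x]$. By (\ref{W1}) and the prime number theorem,
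\[
u(S)=\big(a\tau+\kappa-\tfrac12+o(1)\big)\Lambda,\qquad\sum_{s\in S}\frac1s=1-\frac{\delta+\log(2\tau\kappa)+o(1)}{\log x}.
\]
The constraint holds for large $x$ if $2\tau\kappa>e^{-\delta}$. Let $a\tau=\kappa$ decrease to $(ae^{-\delta}/2)^{1/2}=0.662\ldots$, so that $\tau$ tends to $0.43\ldots$. Then
\[
c\leq\sqrt{2ae^{-\delta}}-\tfrac12<0.826<ae^{-\delta}.
\]
\end{example}

\section{Sieves with reciprocal sum greater than one}

This section proves Theorem \ref{main2}. For $z>1$, the survivors lie in a short initial interval, and all the integers far beyond it must be covered. This creates a second kind of coupling. Until Theorem \ref{thm:4}, the letter $x$ denotes the length of the short interval.

A \emph{down-set} is a nonempty set $U$ of integers in $[1,x]$ that is closed under taking divisors. Let $\partial U$ be the set of positive integers outside $U$ whose proper divisors all lie in $U$. The sieve attached to $U$ is $S=\partial U\cap[1,x]$; it satisfies $U(S)=U$. For $1\leq K\leq\infty$, put
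\[
\beta_{K}(U)=\sum_{\substack{n\in\partial U\text{ composite}\\x<n\leq Kx}}\frac xn,\qquad E_{K}(U)=u(S)+v(S)+\beta_{K}(U),
\]
and let $E(x,K)$ be the minimum of $E_{K}(U)$ over all down-sets. Taking $U=\cA(x)$ gives $E(x,K)\ll\Lambda$, by Lemma \ref{SS}(ii) and (\ref{cost}). Any sieve whose uncovered set is $U$ contains the attached one, and so has at least as much waste.

For a pattern $T$ on $L_{P}(y)$, let $\beta(T)$ be the sum of $y/m$ over the integers $m>y$ that have no prime factor above $P$ and whose proper divisors are all uncovered points of $L_{P}(y)$. Define
\[
G_{P}^{*}(y)=
\begin{cases}
\{y\}&\text{if }y<P,\\
\min_{T\text{ admissible}}\big(u(T)+v(T)+\beta(T)\big)&\text{if }y\geq P.
\end{cases}
\]
Lemma \ref{density} applies to $G_{P}^{*}$ for the same reasons as to $G_{P}$. Put $e_{P}=\int G_{P}^{*}\,d\alpha_{P}$.

Let $S$ be a $P$-decoupled set that contains every top prime, so that $U(S)\subseteq\cR_{P}$. Denote by
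\[
\cD(S)=\{n>x:\ n_{P}\in\cA(x),\ n/q\in U(S)\text{ for every prime }q\leq P\text{ dividing }n\}.
\]
Its elements satisfy $P^{-}(n)\leq P$ and $n\leq Px$, and
\begin{equation}\label{Dsum}
\sum_{n\in\cD(S)}\frac xn=\sum_{g\in\cI_{P}\cap\cA(x)}\beta(T_{g}).
\end{equation}
Furthermore,
\begin{equation}\label{inD}
\text{every composite $n>x$ in $\partial U(S)$ belongs to $\cD(S)$.}
\end{equation}
Indeed, $n=n_{P}$ would give $1<n/P^{-}(n)\in\cA(x)$ and hence $n\leq x$. So $n_{P}$ is a proper divisor of $n$, and it lies in $\cA(x)$. Choosing optimal patterns and using Lemmas \ref{few}, \ref{split} and \ref{density} now gives
\begin{equation}\label{Eup}
\limsup_{x\to\infty}E(x,\infty)/\Lambda\leq e_{P}+O(1/\log P).
\end{equation}

For a matching lower bound, the part of (\ref{Dsum}) that was not already paid for before decoupling must be small. The first lemma handles the terms close to $x$. In both lemmas, implied constants may depend on the one in the hypothesis.

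\begin{lemma}\label{near}
Let $U$ be a down-set with $E_{1}(U)\ll\Lambda$ that contains no top prime. Let $S$ be its sieve and $\cD=\cD(S_{P})$.

\textup{(i)} If $n\in\cD$ and $h=n/P^{-}(n)$, then $h\in U\cap\cR_{P}$ and $P^{-}(h)\leq P$.

\textup{(ii)} If $s\in\partial U$ is a proper divisor of $n\in\cD$, then $P^{-}(n/s)>P$.

\textup{(iii)} For $2\leq C\leq\sqrt P$,
\[
\sum_{n\in\cD\setminus\partial U,\ n\leq Cx}\frac xn\ll\Big(\eps_{P}\log C+\frac{\log^{2}C}{\log P}\Big)\Lambda.
\]
\end{lemma}

\begin{proof}
The top primes lie in $S$ and are never removed, so $\cD$ is defined.

(i) Here $h\in U(S_{P})\subseteq\cR_{P}$, $h>1$ and $P^{-}(h)>x/h$. Thus $h\in U$ by (\ref{new}). Also $h\notin\cA(x)$, which forces $P^{-}(h)\leq P$.

(ii) A proper divisor of $n$ cannot exceed $x$. Otherwise its cofactor, being less than $P$, would have a prime factor $q\leq P$ with $n/q>x$. In particular, $s\in S$. No element of $\cB_{P}$ divides $n$, so no divisor of $n$ is ever discarded or omitted.

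Follow $s$ through the stages. If it is replaced and has level $t$, let $b$ be the shortest head of $n/s>t$ outside $\cA(t)$. If $b\in\cB(t)$, continue with $sb$. Only heads are removed from the cofactor, so the process stops at some $s'\leq x$ with $P^{-}(n/s')=P^{-}(n/s)$. Let $t$ now be the level of $s'$. There are two cases.

If $s'\in S_{P}$, then $n/s'$ has no prime factor $q\leq P$, because $n/q\in U(S_{P})$ for such $q$. Also $n/s'\leq Pt<P^{2}$. If instead $s'$ is replaced, then $b$ is a prime greater than $t\geq P$, by Lemma \ref{SS}(ii). The divisor $s'b$ of $n$ exceeds $x$ and therefore equals $n$. In both cases $n=s'q$ with a prime $q>P$.

(iii) Each $n$ in the sum has a proper divisor in $\partial U$. Thus $n=s'q$ as above, with $t<q\leq Ct$ and $t>P/C$. A given $s'$ contributes $\sum_{q}t/q\ll t\log C/\log t$. For replaced $s'$, apply (\ref{replaced}). For $s'\in S_{P}$ with $P^{-}(s')\leq t$, apply Lemma \ref{mass} to $S_{P}$ with $R=P$. These two classes contribute $O(\eps_{P}\Lambda\log C)$. The remaining $s'$ lie in $\cR_{P}$ and satisfy $P/C<t<P$ and $P^{-}(s')>t$. By (\ref{FR}) and (\ref{c2}), their levels add up to $O(\Lambda\log C)$.
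\end{proof}

The terms far from $x$ are shown to be small on average over $P$. Let $N$ be a large integer, let $x$ be large in terms of $N$, and put
\begin{equation}\label{par}
P_{j}=2^{2^{j}},\qquad C=P_{N},\qquad K=P_{4N},\qquad R=P_{9N},\qquad k=\big\lceil N/\sqrt{\log N}\,\big\rceil.
\end{equation}

\begin{lemma}\label{far}
Let $U$ be a down-set with $E_{K}(U)\ll\Lambda$ that contains no prime above $x/R$. Suppose that every $s\in\partial U$ with $P^{-}(s)\leq K$ has level less than $R$. Let $S$ be the sieve of $U$, and let $\cD_{j}$ be the set $\cD(S_{P})$ for $P=P_{j}$. Then
\begin{equation}\label{farsum}
\sum_{3N\leq j<4N}\ \sum_{n\in\cD_{j}\setminus\partial U,\ n>Cx}\frac xn\ll k\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: grouping the terms.} For $h>1$, write
\[
w=x/h,\qquad q_{0}=P^{-}(h),\qquad\ell=1-\frac{\log w}{\log q_{0}}.
\]
Let $\cH$ be the set of $h\in U$ with $F(h)\leq Kx$ and $Cw<q_{0}\leq K$. By Lemma \ref{near}(i), each $n$ in (\ref{farsum}) equals $hp$ with $h\in\cH$ and $Cw<p\leq q_{0}$.

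Consider any $n=hp\notin\partial U$ with $h\in\cH$ and $w<p\leq q_{0}$. Since $n>x$, it has a proper divisor in $\partial U$. Fix one, $s=s(n)$, and put $q(n)=P^{-}(n/s)$. As $s\nmid h$, the cofactor $n/s$ divides $h$, and $P^{-}(s)=p$. Hence $s\leq x$ and $q_{0}\leq q(n)<KR$. Put $\rho_{q}=\log q/\log q_{0}$. By Lemma \ref{near}, $n\in\cD_{j}$ implies $q_{0}\leq P_{j}<q(n)$. Thus $n$ lies in $O(\rho_{q(n)}^{1/4})$ of the sets $\cD_{j}$.

For $r\in U$, define
\[
\Pi^{*}(r)=\{p>C^{1/4}:\ p^{2}\leq x/r,\ rp\notin U\},\qquad\sigma^{*}(r)=\sum_{p\in\Pi^{*}(r)}\frac1p.
\]
For a prime $q\mid h$, let $\sigma_{q}$ be the sum of $1/p$ over those $p\in\Pi^{*}(h/q)$ for which $w<p\leq q_{0}$, $hp\notin\partial U$ and $q(hp)=q$.

Suppose that $hp$ occurs in (\ref{farsum}) but $p$ is not counted in $\sigma_{q}$, where $q=q(hp)$. Then $p^{2}>wq$. Hence $\sqrt{wq_{0}}<p\leq q_{0}$ and $\rho_{q}<2$. Since $q_{0}/w>C$, Mertens' theorem shows that these primes have reciprocal sum $O(\ell)$. The contribution of $h$ to (\ref{farsum}) is therefore
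\begin{equation}\label{f1}
\ll w\ell+w\sum_{q}\rho_{q}^{1/4}\sigma_{q}.
\end{equation}

On the other hand, the primes with $\max(w,C^{1/4})<p\leq\sqrt{wq_{0}}$ have reciprocal sum at least $c_{1}\ell$, for an absolute $c_{1}>0$. This again follows from Mertens' theorem and $q_{0}/w>C$. For each such $p$, either $hp\in\partial U$ or $p$ is counted in some $\sigma_{q}$. Thus
\begin{equation}\label{f2}
c_{1}w\ell\leq\beta_{h}+w\sum_{q}\sigma_{q},\qquad\text{where }\ \beta_{h}=\sum_{\substack{w<p\leq q_{0}\\hp\in\partial U}}\frac{x}{hp}.
\end{equation}
Since $hp$ determines $h$, the sum of all the $\beta_{h}$ is at most $\beta_{K}(U)\ll\Lambda$.

\emph{Step 2: irregular $h$.} Call $h$ irregular if it has $k$ distinct prime factors in one of the intervals $(P_{i-1},P_{i}]$, $i\leq10N$. Let $d$ be their product. The sum of $1/d$ over all possible $d$ is $2^{O(N)}/k!$. Apply (\ref{c1}) to $h/d$, whose level $wd$ is less than $KP_{10N}^{k}$. Summing over the dyadic ranges of $w<K$ and over $d$ gives
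\[
\sum_{h\text{ irregular}}w\leq2^{O(N)}\Lambda/k!.
\]
Each $h$ contributes $O(N^{2}w)$ to (\ref{farsum}), and $\log k!\sim N\sqrt{\log N}$. So the irregular $h$ contribute $O(\Lambda)$.

\emph{Step 3: light primes.} For regular $h$, the sum of $\rho_{q}^{-1/4}$ over the primes $q\mid h$ with $q<KR$ is at most $c_{2}k$, for an absolute $c_{2}$. Call $q$ light if $\sigma_{q}\leq c_{1}\ell/(2c_{2}k\rho_{q}^{1/2})$, and heavy otherwise. The light primes contribute at most $c_{1}\ell/2$ to $\sum_{q}\rho_{q}^{1/4}\sigma_{q}$. By (\ref{f2}), the expression (\ref{f1}) is
\[
\ll\beta_{h}+w\sum_{q\text{ heavy}}\rho_{q}^{1/4}\sigma_{q}.
\]
It remains to bound the sum of $\rho_{q}^{1/4}x/n$ over those $n=hp$ for which $q=q(n)$ is heavy and $p$ is counted in $\sigma_{q}$.

\emph{Step 4: heavy primes.} Write such an $n$ as $sdq$ with $s=s(n)$. The pair $(s,d)$ determines
\[
p=P^{-}(s),\qquad r=\frac{sd}{p}=\frac hq,\qquad t=\frac{x}{sd}=\frac{wq}{p},\qquad\tau=\frac{\log t}{\log p}.
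\]
These satisfy $p\leq t<q\leq P^{-}(d)$ and $q\leq t^{2}$, so $\tau\geq1$ and $\rho_{q}\leq2\tau$. Since $q$ is heavy,
\[
\log(q/t)=\log(p/w)\leq\ell\log p,\qquad\ell\ll k\tau^{1/2}\min(1,\sigma^{*}(r)).
\]
Also $\ell\log p\geq1$. Indeed, either $\ell\geq1/2$, or $q_{0}<w^{2}$ and then $\ell\log p\geq\frac12\log C$. For $\eta\geq1$, the primes in $(t,te^{\eta}]$ have reciprocal sum $O(\eta/\log t)$. As $x/n=t/q$, the pair $(s,d)$ contributes
\begin{equation}\label{f3}
\ll k\,\tau^{-1/4}\,t\min(1,\sigma^{*}(r)).
\end{equation}

Because $\ell\geq2^{-3N}$ and $\rho_{q}\leq2^{10N}$, heaviness also gives $\sigma^{*}(r)\geq2^{-O(N)}>2/p$. So $\Pi^{*}(r)\setminus\{p\}$ has a subset whose reciprocal sum $\sigma'$ lies between $\min(\sigma^{*}(r)/2,1/4)$ and $1/2$. Its primes are at most $\sqrt{tp}\leq t$. By inclusion--exclusion, at least $t\sigma'/2-t\sigma'^{2}/2\geq t\sigma'/4$ integers $m\leq t$ are divisible by one of them. By (\ref{sib}), each such $m$ gives an overlap $(s,sdm)$. Hence (\ref{f3}) is at most $O(k\tau^{-1/4})$ times the number of these overlaps.

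Finally, fix an overlap $(s,n')$, and consider the values of $d$ from which it arises. Since $m\leq t<P^{-}(d)$, each is a head of $n'/s$. If $d_{1}<d_{2}$ are two of them, then $t_{2}<P^{-}(d_{2})\leq d_{2}/d_{1}=t_{1}/t_{2}$, and so $\tau_{1}>2\tau_{2}$. The sum of $\tau^{-1/4}$ over these $d$ is therefore $O(1)$. Thus the heavy primes contribute $O(kv(S))=O(k\Lambda)$.
\end{proof}

\begin{proposition}\label{Elim}
There is a constant $L$ such that $E(x,K')/\Lambda\to L$ as $x$ and $K'$ both tend to infinity.
\end{proposition}

\begin{proof}
Let $L=\limsup E(x,\infty)/\Lambda$. Fix $N$, use the parameters (\ref{par}), and fix $K'$ with $\sum_{R<p\leq K'}1/p\geq R^{2}$. Since $E(x,K')$ is nondecreasing in $K'$, it suffices to prove that
\begin{equation}\label{goal}
E(x,K')\geq\big(L-O(1/\sqrt{\log N})\big)\Lambda\qquad\text{for large }x.
\end{equation}
Let $U$ attain $E(x,K')$. It is modified twice.

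First, every prime $p\leq K'$ lies in $U$. Otherwise, for each $m\leq x/p$ prime to $p$, either $m\in U$ or $(p,pm)$ is an overlap, which is impossible for large $x$. If $q\in U$ is a prime above $x/R$, it follows that $pq\in\partial U$ for $R<p\leq K'$. These products contribute at least $R^{2}$ to $\beta_{K'}(U)$, so there are $O(\Lambda/R^{2})$ such primes $q$. Remove them and their multiples from $U$. The only new elements of $\partial U$ are these primes, and each adds at most $R+1$ to the waste. Hence $E_{K}(U)$ grows by $O(\Lambda/R)$.

Second, decouple the sieve of $U$ with $P=R$, and replace $U$ by the resulting uncovered set. By Proposition \ref{clean}, (\ref{inD}) and Lemma \ref{near}(iii) with $K$ in place of $C$, the cost $E_{K}(U)$ grows by $O(N2^{-N/2}\Lambda)$. The new $U$ satisfies the hypotheses of Lemma \ref{far}.

By that lemma and Lemma \ref{near}(iii), some $P=P_{j}$ with $3N\leq j<4N$ satisfies
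\[
\sum_{n\in\cD_{j}}\frac xn\leq\beta_{K}(U)+O(k\Lambda/N).
\]
Proposition \ref{clean}, Lemma \ref{split} and (\ref{Dsum}) now give
\[
\sum_{g\in\cI_{P}}G_{P}^{*}(x/g)\leq u(S_{P})+v(S_{P})+\sum_{n\in\cD_{j}}\frac xn\leq E(x,K')+O\Big(\frac{\Lambda}{\sqrt{\log N}}\Big).
\]
For each of the finitely many possible $P$, the left-hand side is $(e_{P}+o(1))\Lambda$. By (\ref{Eup}), $e_{P}\geq L-O(1/\log P)$. This proves (\ref{goal}).
\end{proof}

Now let $x$ again denote the full range of the sieve.

\begin{theorem}\label{thm:4}
Let $z>1$ and $\theta=e^{1-z}$. Then
\[
H(x,z)\sim\frac{e^{L-1}}{2}\cdot\frac{x^{\theta}}{\theta\log x}.
\]
\end{theorem}

\begin{proof}
Put $\Theta=x^{\theta}/(\theta\log x)$. For fixed $\xi>0$, let $X=\xi x^{\theta}$ and
\[
J(\xi)=\min_{S\subseteq[2,x]}\Big(2u(S)+X\Big(\sum_{s\in S}\frac1s-z\Big)\Big).
\]
A minimizer leaves no $n>X$ uncovered, since adding $n$ would lower the value. It therefore equals $\partial U\cap[1,x]$ for a down-set $U\subseteq[1,X]$. Applying (\ref{id}) on $[1,X]$ gives
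\[
J(\xi)=\lfloor X\rfloor+E(X,x/X)+X\sum_{X<p\leq x}\frac1p-zX.
\]
By the prime number theorem, the sum over primes is $z-1-(\log\xi+o(1))/(\theta\log x)$. Proposition \ref{Elim} then yields
\[
J(\xi)=\big(\xi(L-\log\xi)+o(1)\big)\Theta.
\]
The function $\xi(L-\log\xi)$ is strictly concave. Its maximum is at $\xi_{0}=e^{L-1}$ and equals $\xi_{0}$. Hence $2H(x,z)\geq J(\xi_{0})=(\xi_{0}+o(1))\Theta$.

Conversely, fix a small $\eta>0$ and put $\xi_{i}=(1+i\eta)\xi_{0}$. Let $S$ attain $J(\xi_{1})$, and put $\Delta=\xi_{0}x^{\theta}(z-\sum_{s\in S}1/s)$. Then $2u(S)-(1+i\eta)\Delta\geq J(\xi_{i})$ for $i=0,1,2$, with equality for $i=1$. For large $x$, it follows that
\[
0<J(\xi_{0})-J(\xi_{1})\leq\eta\Delta\leq J(\xi_{1})-J(\xi_{2})\ll\eta^{2}\Theta.
\]
Thus $S$ satisfies the constraint in (\ref{H}), and $2u(S)\leq(\xi_{0}+O(\eta))\Theta$. Letting $\eta\to0$ completes the proof, with $c_{*}=e^{L-1}/2$.
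\end{proof}

\begin{remark}
The constants $c$ and $c_{*}$ are obtained as limits. No closed form is found for either, and the error term in Theorem \ref{thm:3} decays too slowly for an accurate numerical evaluation. The gap between the bounds in Example \ref{ex} remains to be narrowed.
\end{remark}

\end{document}
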